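\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HFT}{HFT}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\CFK}{CFK}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rat}{\mathbf{r}}

\title{Sharp Floer homology bounds for knots with essential Conway spheres}
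\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a knot $K\subset S^3$ with an essential Conway sphere satisfies
$\dim\HFhat(S^3_{p/q}(K))\geq |p|+4q$ for every slope, and $\dim\HFK(K)\geq17$.
Both bounds are sharp. In particular, almost L-space knots have no essential
Conway spheres, which answers a question of Binns.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of $p/q$-surgery on a knot in $S^3$ has dimension at
least $|p|$. The knots that attain this bound at some finite slope are the L-space
knots, and their topology is very restricted: they are fibered \cite{Ghi,Ni} and
prime \cite{Krc}. Lidman, Moore and Zibrowius \cite{LMZ} proved that they also have no
essential Conway sphere, that is, no sphere that meets the knot transversely in four
points and is incompressible in the knot exterior. Equivalently, an essential Conway
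sphere forces $\dim\HFhat(S^3_{p/q}(K))>|p|$.

This leaves open how much Floer homology such a sphere forces. The first case to consider is that
of the \emph{almost L-space knots} of Baldwin and Sivek \cite{BS}, for which
$\dim\HFhat(S^3_N(K))=N+2$ for large $N$. One such knot, the connected sum of two
right-handed trefoils, is not prime. Binns classified the knot Floer complexes of
almost L-space knots and asked whether any of them has an essential Conway sphere
\cite[Question~1.8]{Bin}.

We determine the optimal bound, both for surgeries and for knot Floer homology.
Coefficients are in $\F=\Z/2\Z$ throughout.

\begin{main}
Let $K\subset S^3$ be a knot with an essential Conway sphere. Then
\begin{enumerate}[\upshape(a)]
\item $\dim\HFhat(S^3_{p/q}(K))\geq|p|+4q$ for all coprime integers $p$ and $q\geq1$;
\item $\dim\HFK(K)\geq17$.
\end{enumerate}
Both bounds are sharp. The closure of the four-braid
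$\sigma_1\sigma_2^3\sigma_1\,\sigma_3\sigma_2^3\sigma_3\,\sigma_2^5$ has an essential Conway
sphere, and it realizes equality in \textup{(b)} and, for all $p/q\geq11$, in \textup{(a)}.
\end{main}

Part (a) contains the main theorem of \cite{LMZ}, and it answers Binns's question:

\begin{corollary}
An almost L-space knot has no essential Conway sphere. No Dehn surgery on a knot with
an essential Conway sphere is a rational homology sphere $Y$ with
$\dim\HFhat(Y)\leq|H_1(Y)|+2$.\qed
\end{corollary}

In the terminology of Zou \cite{Zou}, the least height of a knot with an essential
Conway sphere is exactly four. The Main Theorem can also be viewed as a counterpart for knots of
the bound $\dim\HFhat\geq5$ for toroidal manifolds due to Hanselman, Rasmussen and Watson
\cite{HRW}.

Here is the plan of the proof. Zibrowius \cite{Zib20,Zib23} assigns a multicurve
$\HFT(T)$ to each four-ended tangle $T$. If $K=T_1\cup T_2$, then $\HFK(K)$ splits into a
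matrix of blocks, one for each pair of components of the two multicurves. A row or
column indexed by a rational component is itself the knot Floer homology of a knot.
This observation is the basis of \cite{LMZ}, where it is combined with the fact that such
a knot inherits the L-space property from $K$. We do not have such an inheritance for
almost L-space knots. Instead, we divide the knot Floer homology of an almost L-space
knot into a \emph{core} of at most seven generators and two \emph{wings}, and we show that
the homology of a smaller knot can sit inside it in very few ways. We then show that
the rows and columns need more room than the core provides. To locate them we extend
Zibrowius's Alexander-graded conjugation symmetry for rational components, which treats
one slope at a time, to a statement that compares different slopes. Part (b) is a count in the Farey
graph, after two small multicurves have been excluded by sutured Floer homology.

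Two related problems are not settled here. Baker and Moore \cite[Conjecture~19]{BM} conjecture
that L-space knots have no essential $n$-string tangle decomposition for any $n$. Our
method depends on the classification of the invariants of four-ended tangles and says
nothing about $n\geq3$. We also do not decide whether a knot with an essential Conway
sphere can have knot Floer homology of dimension at most one in each Alexander
grading \cite[Questions~1.3]{LMZ}.

\subsection*{Outline}
Section~\ref{sec:almost} describes the knot Floer homology of almost L-space knots.
Section~\ref{sec:review} recalls what we need about $\HFT$, and Section~\ref{sec:small}
excludes the two small multicurves. Section~\ref{sec:pairing} computes the blocks and their
positions. The two bounds are proved in Section~\ref{sec:proof} and their sharpness in
Section~\ref{sec:sharp}.

\section{Knot Floer homology and properties of almost L-space knots}\label{sec:almost}

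By \cite[Proposition~15]{Han}, for every knot $K$ there are integers $m$ and $n$ such that
\begin{equation}\label{eq:surgery}
\dim\HFhat(S^3_{p/q}(K))=|p-qm|+nq
\end{equation}
for all coprime $p$ and $q\geq1$. Mirroring $K$ changes the sign of $m$.

\begin{lemma}\label{lem:reduction}
If the inequality in part \textup{(a)} of the Main Theorem fails for some slope, then $K$ or its
mirror is a positive L-space knot or an almost L-space knot.
\end{lemma}

\begin{proof}
Choose the mirror so that $m\geq0$. The right-hand side of \eqref{eq:surgery} is at least
$|p|+(n-m)q$, so $n-m<4$. Large integer surgeries have Floer homology of dimension $p+(n-m)$.
Hence $n-m$ is even and non-negative, and so it is $0$ or $2$.
\end{proof}

Write $A$ and $M$ for the Alexander and Maslov gradings, and put
\[
\delta=A-M,\qquad u=M,\qquad v=M-2A.
\]
We record $\HFK(K)$ as a set of \emph{points}, namely the elements of a homogeneous basis together
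with their bigradings. This set is symmetric under the \emph{reflection} $(A,\delta)\mapsto(-A,\delta)$,
which exchanges $u$ and $v$. It has an odd number of points with $A=0$.

Take a reduced model of the knot Floer complex over $\F[U,V]$, and let $\Phi$ and $\Psi$ be the
coefficients of $U$ and of $V$ in its differential. These are endomorphisms of $\HFK(K)$ that shift
$(A,M)$ by $(1,1)$ and $(-1,-1)$, respectively. From $\partial^2=0$ we get
\begin{equation}\label{eq:PhiPsi}
\Phi^2=\Psi^2=0,\qquad \Phi\Psi=\Psi\Phi.
\end{equation}
A vertically simplified basis gives the \emph{vertical matching}. It divides all points but one into pairs
consisting of a source $x$ and a target $y$, with $u(y)=u(x)-1$ and $A(y)<A(x)$. The unmatched point has
$(A,M)=(\tau(K),0)$. The number of pairs of length $A(x)-A(y)=1$ between two given bigradings is the rank of $\Psi$
between them. The reflection of the vertical matching is the \emph{horizontal matching}. Its pairs satisfy
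$v(y)=v(x)-1$ and $A(y)>A(x)$, its unmatched point has $A=-\tau(K)$, and its pairs of length one are counted by $\Phi$.

\begin{proposition}\label{prop:structure}
Let $H$ be the set of points of a positive L-space knot or of an almost L-space knot.
\begin{enumerate}[\upshape(1)]
\item $H$ has at most three points with $A=0$, at most two in each of the gradings $A=\pm1$, and at most one in
every other Alexander grading.
\item Consecutive points with $A\geq2$ have Maslov gradings of opposite parity.
\item There is an integer $a_0\geq2$ with the following properties. The set $Z$ of points with $|A|<a_0$ has at most
seven elements. If $w_1,w_2,\dots$ are the points with $A\geq a_0$ in increasing order, and $k\geq2$, then no point other
than $w_{k-1}$ and $w_{k+1}$ differs from $w_k$ by exactly one in $u$ or in $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $\CFK^\infty$ of a positive L-space knot is a staircase \cite{OS05}. That of an almost L-space knot is either the
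sum of a staircase and a box, or an almost staircase \cite[Theorem~1.3]{Bin}. In the former case the homology in
Alexander grading zero lies in one Maslov grading \cite[Proposition~3.6]{Bin}. In terms of bigradings, these results say the
following. The set $H$ consists of a central part $C$, points $e_1,e_2,\dots$ with $0<A(e_1)<A(e_2)<\cdots$, and the reflections of the $e_k$.
Along the sequence $e_k$ the grading $u$ increases and $v$ decreases, by an odd amount at each step. For some integer $d$,
one of the following holds, where points are written in the coordinates $(u,v)$.
\begin{enumerate}[(i)]
\item $C$ is the single point $(d,d)$, and $v(e_1)<d<u(e_1)$.
\item $C$ consists of three points $(d,d)$ and the two points $(d\pm1,d\mp1)$, and $v(e_1)<d<u(e_1)$.
\item $C$ consists of one point $(d,d)$ and the two points $(d\pm1,d\mp1)$, and $v(e_1)\leq d\leq u(e_1)$.
\end{enumerate}
Case (iii) is that of an almost staircase. The degenerate almost staircases with three generators in Alexander grading zero fall under (ii).

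Statements (1) and (2) follow at once. For (3), put $w_k=e_{k+1}$ in cases (i) and (ii), and $w_k=e_{k+2}$ in case (iii).
Let $a_0=A(w_1)$, or let $a_0$ be large if there is no such point. Then $|Z|\leq7$. For $k\geq2$ we have $u(w_k)\geq d+3$ and
$v(w_k)\leq d-3$. The points of $C$ and the reflections of the $e_j$ have $u\leq d+1$ and $v\geq d-1$. Finally, two
non-consecutive points $e_i$ and $e_j$ differ by at least two in both $u$ and $v$.
\end{proof}

We call $Z$ the \emph{core} and $W^+=\{w_1,w_2,\dots\}$ the \emph{upper wing}. The \emph{lower wing}
$W^-=\{\bar w_1,\bar w_2,\dots\}$ is its reflection. The core contains all points with $|A|\leq1$.

\begin{definition}
A set of points is \emph{knot-like with center $c$} if it is the set of points of some knot in $S^3$, with $A$ shifted by $c$ and $M$
shifted arbitrarily. A subset $Y\subset H$ is \emph{anchored} if $w_{k+1}\in Y$ implies $w_k\in Y$, and
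$\bar w_{k+1}\in Y$ implies $\bar w_k\in Y$, for all $k\geq1$.
\end{definition}

The next lemma takes the place of the convexity statement \cite[Lemma~2.5]{LMZ}.

\begin{lemma}\label{lem:anchored}
Let $H$ be as in Proposition~\ref{prop:structure}. A knot-like subset $Y\subset H$ is anchored or is contained in one wing.
\end{lemma}

\begin{proof}
Suppose that $Y$ is not anchored, say because of the upper wing. Let $I=\{w_j,\dots,w_k\}$ be the highest maximal
string of consecutive wing points in $Y$. Then $j\geq2$, and $w_k$ is the highest point of $Y$. By
Proposition~\ref{prop:structure}(3), both matchings of $Y$ pair points of $I$ only with their neighbors in $I$.

No two neighbors $x=w_{i+1}$ and $y=w_i$ are paired in both matchings. Otherwise $u(x)-u(y)=1=v(y)-v(x)$, so both pairs have length one.
As $x$ and $y$ are alone in their Alexander gradings, this gives $\Psi x=y$ and $\Phi y=x$. Then \eqref{eq:PhiPsi} yields
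$x=\Phi\Psi x=\Psi\Phi x=\Psi\Phi^2y=0$, which is absurd.

If $|I|$ were even, both matchings would be perfect on $I$, and both would pair $w_k$ with $w_{k-1}$. So $|I|$ is odd and $I$ contains
both unmatched points. The two matchings together have $|I|-1$ distinct pairs in $I$. Hence they form a path through $I$, and the
unmatched points are its ends $w_j$ and $w_k$. The unmatched points are placed symmetrically about the center of $Y$. Since $w_k$ is the highest point of
$Y$, it follows that $w_j$ is the lowest. Thus $Y=I\subset W^+$.
\end{proof}

\section{Review of immersed curves for tangles}\label{sec:review}

We follow the conventions of \cite[Section~3]{LMZ}. All tangles are oriented, four-ended and without closed components. A tangle is
\emph{split} if the four-punctured boundary sphere compresses in its exterior. So a Conway sphere is essential exactly if neither of its
two tangles is split.

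The four-punctured sphere is covered by $\R^2\smallsetminus\Z^2$, and straight lines define slopes $p/q\in\mathbb{Q}\cup\{\infty\}$.
The \emph{distance} of two slopes is $\Delta(p/q,p'/q')=|pq'-p'q|$. The \emph{class} of $p/q$ is the pair $(p,q)$ modulo two. There are three
classes, one for each division of the punctures into two pairs, and two slopes have even distance exactly if they are in the same class. The class of a
tangle is the one determined by how its strands connect the punctures. A slope is \emph{coherent} if an arc of that slope joins two
incoming or two outgoing punctures. Exactly one class is coherent, and it is not the class of the tangle.

Slopes at distance one are \emph{neighbors} in the Farey graph. An embedded cycle in this graph bounds a triangulated polygon, and each triangle has one vertex in
each class. This has two consequences.
\begin{enumerate}[(F1)]
\item No embedded cycle has its vertices in only two classes. (Consider a triangle with two sides on the cycle.)
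\item If two distinct slopes have two distinct common neighbors of the same class, then these are their only common neighbors, and they are at
distance two. (The resulting quadrilateral has a diagonal, which must join the original two slopes.)
\end{enumerate}

The invariant $\HFT(T)$ is a relatively bigraded immersed multicurve in the four-punctured sphere, and it is natural under twisting the
tangle ends. Each component is \emph{rational} or \emph{special} \cite[Theorems~0.2 and~0.5]{Zib23}. The rational curve $\rat(s)$ lifts to a straight line of
slope $s$. A special curve of slope $s$ and \emph{length} $\alpha\geq1$ lifts to a push-off of a line of slope $s$ through punctures, which crosses that line after every $2\alpha$
punctures. It follows one of the two embedded arcs of slope $s$ between punctures, which we call its \emph{side}. Only rational components can carry non-trivial local systems.
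We count a component with a $k$-dimensional local system as $k$ components; this does not affect the pairing for knots \cite[Corollary~3.12]{LMZ}.

\begin{theorem}\label{thm:facts}
The multicurve $\HFT(T)$ has the following properties.
\begin{enumerate}[\upshape(T1)]
\item It has an odd number of rational components, and their slopes lie in the class of $T$ \cite[Lemma~3.10, Proposition~3.13]{LMZ}.
\item The special components of any given slope and length occur equally often on the two sides \cite[Theorem~0.10]{Zib23}.
\item The rational components of any given slope admit an involution that preserves their $\delta$-gradings and reflects their Alexander
gradings about some value \cite[Theorems~0.2 and~0.9]{Zib23}.
\item $T$ is split if and only if all components are rational and of the same slope \cite[Theorem~4.1]{LMZ}.
\end{enumerate}
\end{theorem}

In particular, a non-split tangle without special components has at least three rational components, of at least two slopes.

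Now let $K=T_1\cup T_2$ be a knot. Let $\Gamma_1$ be the multicurve of the mirror of $T_1$, and let $\Gamma_2=\HFT(T_2)$. The two tangles have different classes.
The gluing theorem \cite[Theorem~5.9]{Zib20} states that
\[
\HFK(K)\otimes\mathbb{V}\cong\HF(\Gamma_1,\Gamma_2)
\]
as relatively bigraded vector spaces, where $\mathbb{V}$ has two generators, in one $\delta$-grading and in Alexander gradings $\pm\frac12$. For components
$\gamma$ of $\Gamma_1$ and $\theta$ of $\Gamma_2$, the \emph{block} $B(\gamma,\theta)$ is the set of points of $\HF(\gamma,\theta)$ with the factor $\mathbb{V}$ removed.
The blocks partition the set $H$ of points of $K$. For \emph{rational} components $\gamma$ and $\theta$ we define the \emph{row} and the \emph{column}
\[
R(\gamma)=\bigcup_{\theta'}B(\gamma,\theta'),\qquad X(\theta)=\bigcup_{\gamma'}B(\gamma',\theta),
\]
where $\theta'$ and $\gamma'$ range over all components. Rows and columns are knot-like. Indeed, they compute the knots obtained by replacing $T_1$ or $T_2$ with a
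rational tangle. The roles of $T_1$ and $T_2$ can be exchanged in all that follows.

\section{Two multicurves that do not occur}\label{sec:small}

The proof of (T4) rests on the vanishing of a certain sutured Floer homology group. We consider the case in which that group is one-dimensional.

\begin{proposition}\label{prop:small}
Let $T$ be a non-split tangle and $s$ a slope in the class of $T$. Remove all rational components of slope $s$ from $\HFT(T)$. What remains is neither
\begin{enumerate}[\upshape(1)]
\item a single rational component at distance two from $s$, nor
\item exactly two special components, both of slope $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the exterior of $T$, with one suture $c$ of slope $s$. The suture separates the ends of one strand from the ends of the other. So it divides
$\partial E$ into two once-punctured tori, each containing the meridian of one strand. As shown in the proof of \cite[Theorem~4.1]{LMZ}, the minimal number of
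intersections of $\HFT(T)$ with an arc of slope $s$ between punctures equals $2\dim\SFH(E,c)$.

In both cases this number is two. In case (1) the remaining rational component meets the arc twice. In case (2) the special components are on different sides by (T2); one meets
the arc twice and the other misses it. Hence $\dim\SFH(E,c)=1$. Since $E$ is irreducible, $(E,c)$ is a product $F\times[0,1]$ by \cite[Theorem~9.7]{Juh}, where $F$ is a once-punctured torus.

The meridians of the two strands are simple closed curves $m_1\times\{1\}$ and $m_2\times\{0\}$, and they form a basis of $H_1(E)=H_1(F)$. So $m_1$ and $m_2$ can be isotoped in $F$ to
meet exactly once. Choose a properly embedded arc $b\subset F$ that meets $m_1$ once and misses $m_2$. The boundary of the disk $b\times[0,1]$ meets the first meridian once and misses the
second. Therefore the first strand is boundary parallel in the complement of the second, and $T$ is split. This is a contradiction.
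\end{proof}

\section{Pairing calculations}\label{sec:pairing}

A \emph{run} is a set of points in one $\delta$-grading and in consecutive Alexander gradings, with one point in each. A \emph{square centered at $c$} is a set of four points with Alexander
gradings $c-1,c,c,c+1$. Put $\ell(\gamma)=1$ if $\gamma$ is rational, and $\ell(\gamma)=2\alpha$ if $\gamma$ is special of length $\alpha$.

\begin{lemma}\label{lem:blocks}
Let $B$ be the block of two components $\gamma$ and $\theta$ whose slopes are at distance $\Delta$.
\begin{enumerate}[\upshape(B1)]
\item If $\Delta\neq0$, then $|B|=\ell(\gamma)\ell(\theta)\Delta$.
\item If both components are rational, then $B$ is knot-like and has a point in every Alexander grading between its extremes.
\item Let one component be rational and the other special of length $\alpha$. If $\Delta=0$, then $B$ is empty. If $\Delta\geq2$, then $B$ contains a square. If $\Delta=1$, then $B$ contains
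two points in consecutive Alexander gradings; if moreover the special slope is coherent, then $B$ is a run of $2\alpha$ points.
\item Let both components be special, of lengths $\alpha\geq\beta$. If $\Delta\neq0$, then $B$ contains a square. If $\Delta=0$ and the sides differ, then $B$ is empty. If $\Delta=0$ and the sides agree,
then $|B|=4\beta$, and there are two cases. For an incoherent slope, $B$ has $2\beta$ points in each of two Alexander gradings. For a coherent slope, $B$ consists of two runs $Q^+$ and $Q^-$ of $2\beta$ points;
the run $Q^+$ lies $2\alpha$ Alexander gradings above $Q^-$, and their $\delta$-gradings differ by one.
\end{enumerate}
\end{lemma}

\begin{proof}
Lifts of curves with different slopes can be arranged to cross exactly once. Counting these crossings modulo deck transformations gives $2\ell(\gamma)\ell(\theta)\Delta$ generators of
$\HF(\gamma,\theta)$, which is (B1); compare \cite{KWZ}. In (B2) the block belongs to a two-bridge knot. Such a knot is alternating, so its Alexander polynomial has no gaps. The empty blocks come from
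disjoint curves. The remaining statements are the computations in the proofs of \cite[Lemmas~5.2, 5.3, 5.5 and~5.6]{LMZ}, which are carried out there for arbitrary orientations of the punctures.
\end{proof}

We now determine where the rows and columns lie. The difficulty is that the center of symmetry in (T3) might depend on the slope. Call $\Gamma_i$ \emph{symmetric} if none of its special components
has a slope in the class of $T_i$.

\begin{proposition}\label{prop:centers}
One can lift the Alexander gradings of $\Gamma_1$ and $\Gamma_2$ to absolute gradings, and assign a number $a(\gamma)$ to each rational component $\gamma$, so that the following hold.
\begin{enumerate}[\upshape(1)]
\item For rational components $\gamma$ and $\theta$, the centers of $B(\gamma,\theta)$, $R(\gamma)$ and $X(\theta)$ are $a(\gamma)+a(\theta)$, $a(\gamma)$ and $a(\theta)$.
\item If $\Gamma_i$ is symmetric, then its rational components admit an involution $\theta\mapsto\bar\theta$ that preserves slopes and $\delta$-gradings and satisfies $a(\bar\theta)=-a(\theta)$.
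In particular, some rational component has $a=0$.
\item Suppose that one of the $\Gamma_i$ has no special components, or that all special components of both have one and the same coherent slope. Then $H$ has center $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translations of $\R^2\smallsetminus\Z^2$ induce three involutions of the four-punctured sphere, one for each class. Each preserves every rational curve, and each exchanges the two sides of every slope outside its
own class. The two involutions belonging to the incoherent classes exchange the incoming and the outgoing punctures. Let $\rho$ be either of these two. Alexander gradings are computed from the signed multiplicities
of domains at the punctures \cite[Section~3.6]{LMZ}. So $\rho$ takes graded curves to graded curves if we negate the grading, and then $\HF(\rho\gamma,\rho\theta)$ is $\HF(\gamma,\theta)$ with negated Alexander grading.

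Give $\rat(s)$ the unique Alexander grading that is fixed by $\rho$. It takes values in $\frac14\Z$. It is the same for both choices of $\rho$, because their composite is an involution that preserves gradings. The pairing of two
such standard curves is symmetric about $0$. Each rational component $\gamma$ of $\Gamma_i$ is a shifted standard curve, and we let $a(\gamma)$ be the resulting shift of its pairings.

Start with any $\frac12\Z$-valued lift of the grading of $\Gamma_2$, and let $x$ be a slope in the class of $T_1$. We claim that the components of $\Gamma_2$ of slope $s$ contribute to $\HF(\rat(x),\Gamma_2)$ a summand of dimension
$n_s\Delta(s,x)$ and mean Alexander grading $c_s$, where $n_s>0$ and $c_s$ do not depend on $x$. The dimension is given by Lemma~\ref{lem:blocks}. The claim about the mean is clear for rational components. For the special
ones, choose $\rho$ so that it exchanges the two sides of $s$. By (T2) they fall into pairs $\zeta,\zeta'$ in which $\zeta'$ is a shift of $\rho\zeta$. The mean grading of $\HF(\rat(x),\zeta)\oplus\HF(\rat(x),\zeta')$ is then half of this
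shift. This proves the claim.

The mean grading of $\HF(\rat(x),\Gamma_2)$ is therefore
\[
c(x)=\frac{\sum_s n_s\,c_s\,\Delta(s,x)}{\sum_s n_s\,\Delta(s,x)}.
\]
By the gluing theorem and the symmetry of knot Floer homology, $c(x)$ is the center of symmetry of a finite subset of $\frac14\Z$. So $c(x)\in\frac18\Z$. The admissible slopes $x$ are dense in $\R P^1$, and the formula extends
continuously to $\R P^1$. Hence $c(x)$ is constant, and we shift the grading of $\Gamma_2$ to make it zero. Then $\sum_s n_sc_s\Delta(s,x)$ vanishes identically as a function of a vector $x\in\R^2$. The term $\Delta(s,x)$ is the
only one that fails to be differentiable along the line of slope $s$. So $c_s=0$ for every $s$. We normalize $\Gamma_1$ in the same way, and (1) follows.

If $\Gamma_i$ is symmetric and $s$ is the slope of a rational component, then all components of slope $s$ are rational. The value in (T3) is their mean $c_s=0$. Together with (T1), this proves (2).

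For (3), suppose first that $\Gamma_2$ has no special components. Then $H$ is the union of the columns, which is invariant under reflection by (1) and (2). In the other case both multicurves are symmetric. The union of the
columns, the union of the rows and their intersection are all invariant under reflection. Hence the graded Euler characteristic of the union of all rows and columns has vanishing derivative at $t=1$. The remaining blocks pair
special components of one coherent slope, and by (B4) their graded Euler characteristics are divisible by $(1-t)^2$. So the graded Euler characteristic of $H$ has vanishing derivative at $t=1$. It equals $\pm t^c\Delta_K(t)$, where $c$
is the center of $H$ and $\Delta_K$ is the symmetrized Alexander polynomial. Thus $c=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix a decomposition $K=T_1\cup T_2$ into non-split tangles.

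\subsection{The bound for surgeries}

Suppose that (a) fails. By Lemma~\ref{lem:reduction}, after mirroring we may assume that $H$ is as in Proposition~\ref{prop:structure}. We keep this assumption throughout this subsection. The contradiction comes from three propositions.

\begin{proposition}\label{prop:mixed}
It is impossible that $\Gamma_1$ has a special component and $\Gamma_2$ has three or more rational components.
\end{proposition}

\begin{proposition}\label{prop:rational}
It is impossible that all components of $\Gamma_1$ and $\Gamma_2$ are rational.
\end{proposition}

\begin{proposition}\label{prop:special}
It is impossible that $\Gamma_1$ and $\Gamma_2$ each have exactly one rational component.
\end{proposition}

\begin{proof}[Proof of part \textup{(a)} of the Main Theorem]
By Proposition~\ref{prop:rational} we may assume that $\Gamma_1$ has a special component. By Proposition~\ref{prop:mixed} and (T1), $\Gamma_2$ has exactly one rational component. So it has a special component by (T4).
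Proposition~\ref{prop:mixed}, with the tangles exchanged, shows that $\Gamma_1$ has exactly one rational component too. This contradicts Proposition~\ref{prop:special}.
\end{proof}

We prepare the proofs with three lemmas. A \emph{tie} is a pair of points with the same Alexander grading. By Proposition~\ref{prop:structure}(1), $H$ contains at most three disjoint ties.

\begin{lemma}\label{lem:parallel}
If both $\Gamma_1$ and $\Gamma_2$ have special components, then all of these have the same slope, and this slope is coherent.
\end{lemma}

\begin{proof}
If special components of $\Gamma_1$ and $\Gamma_2$ have different slopes, then by (T2) and (B4) there are four blocks that each contain a square. If the common slope is incoherent, then each side contributes a block with two
disjoint ties. In either case there are four disjoint ties.
\end{proof}

Thus Proposition~\ref{prop:centers}(3) applies, and the gradings of that proposition agree with the usual Alexander grading on $H$. Moreover, $\Gamma_2$ is symmetric whenever $\Gamma_1$ has a special component.

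\begin{lemma}\label{lem:position}
Let $\gamma$ and $\theta$ be rational components of $\Gamma_1$ and $\Gamma_2$.
\begin{enumerate}[\upshape(1)]
\item If $a(\theta)=0$, then $X(\theta)$ is anchored. It either lies in $Z$ or contains both $w_1$ and $\bar w_1$.
\item If $a(\theta)=0$ and $R(\gamma)\not\subset X(\theta)$, then $R(\gamma)$ is anchored.
\item Suppose that $\Gamma_2$ is symmetric and $a(\theta)>0$. Then the Alexander gradings of $X(\bar\theta)$ are the negatives of those of $X(\theta)$. If $X(\theta)$ is anchored, then it misses $W^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The column has a point with $A=0$ and is symmetric about $0$. Apply Lemma~\ref{lem:anchored}.

(2) Otherwise $R(\gamma)$ lies in one wing, say in $W^+$. The row and the block $B(\gamma,\theta)=R(\gamma)\cap X(\theta)$ have the same center, and the block has a point $y$ at this center. By symmetry, the non-empty set
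$R(\gamma)\smallsetminus X(\theta)$ has a point $x$ with $A(x)\leq A(y)$. Both points lie in $W^+$, and $X(\theta)$ is anchored and contains $y$. So it contains $x$, a contradiction.

(3) The column $X(\bar\theta)$ is a translate of $X(\theta)$ with the opposite center, which gives the first claim. If $X(\theta)$ is anchored and meets $W^-$, then it contains $\bar w_1$. So $X(\bar\theta)$ contains $w_1$.
But $X(\theta)$ has positive center, so it also meets $W^+$ and contains $w_1$. This is impossible, since distinct columns are disjoint.
\end{proof}

\begin{lemma}\label{lem:distance}
Every special component of one multicurve is at distance one from every rational component of the other.
\end{lemma}

\begin{proof}
Let $s$ be the slope of a special component of $\Gamma_1$. Suppose that $\Gamma_2$ has a rational component of slope $s$. Then $s$ is incoherent, so $\Gamma_2$ has no special components by Lemma~\ref{lem:parallel}. By (T4) it has a
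rational component of another slope in the class of $s$. So it suffices to rule out a rational component $\theta$ at distance at least two from $s$.

By (T2) and (B3), $X(\theta)$ contains two disjoint squares that lie in blocks of special components. A second rational component of the same slope would give four disjoint ties. So $\bar\theta=\theta$ and $a(\theta)=0$. By
Proposition~\ref{prop:structure}(1), the two squares are centered at $1$ and $-1$. They use all points with $|A|\in\{1,2\}$ and two points with $A=0$. As $X(\theta)$ has an odd number of points with $A=0$, it contains seven points
with $|A|\leq1$. These form the core, and $w_1$ and $\bar w_1$ lie in the squares.

Let $\gamma$ be a rational component of $\Gamma_1$. If $R(\gamma)\subset X(\theta)$, then all components of $\Gamma_2$ other than $\theta$ are special with the slope of $\gamma$. Such components exist by (T4), and their slope is incoherent, which
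contradicts Lemma~\ref{lem:parallel}. So $R(\gamma)\not\subset X(\theta)$, and $R(\gamma)$ is anchored by Lemma~\ref{lem:position}(2). It contains neither $w_1$ nor $\bar w_1$. Hence $R(\gamma)\subset Z\subset X(\theta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
The multicurve $\Gamma_2$ is symmetric, so there is a column $X_0$ with center $0$. Fix a rational component $\gamma$ of $\Gamma_1$. The row $R=R(\gamma)$ is anchored by Lemma~\ref{lem:position}(2). By (T2) and
Lemma~\ref{lem:distance}, every column has at least five points. So at most one column lies in $Z$.

If all columns have center $0$, then by Lemma~\ref{lem:position}(1) all but one of them lie in $Z$, which is impossible. So there is a rational component $\theta$ with $a(\theta)>0$. Put $X=X(\theta)$ and $X'=X(\bar\theta)$.

We claim that $X$ has at least two points outside $W^+$. Choose $y\in B(\gamma,\theta)$. By (B3), $X\smallsetminus R$ contains two points in consecutive Alexander gradings. Either both have $A\leq A(y)$, or both have $A\geq A(y)$.
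In the first case neither lies in $W^+$, because $R$ is anchored and contains $y$. In the second case we pass to $X'$, whose blocks are the translates of those of $X$ by a common shift. The same argument gives two points of $X'$ outside $W^-$,
and the claim follows from Lemma~\ref{lem:position}(3).

Hence $X$ lies in neither wing, so it is anchored and misses $W^-$. Thus $X$ and $X'$ each have at least two points in $Z$. As $|X_0|\geq5$, the column $X_0$ cannot lie in $Z$, so it contains $w_1$. Then $X$ misses both wings.
So $X$ and $X'$ both lie in $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Both multicurves are symmetric and have at least three components. Choose components $\gamma_0$ and $\theta_0$ with $a=0$, and put $R=R(\gamma_0)$, $X_0=X(\theta_0)$ and $N=R\cap X_0$. Both $R$ and $X_0$ are anchored, so one of
$R\cap W^+$ and $X_0\cap W^+$ contains the other. After exchanging the tangles if necessary, $R\smallsetminus N$ misses $W^+$. By symmetry, $R\smallsetminus N\subset Z$. Consequently every column meets $Z$ and is anchored.

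Every column has an odd number of points, at least three. A column with exactly three points is the knot Floer homology of a trefoil \cite{HW}. In that case $\Gamma_1$ has three components, with $a=-1,0,1$. Therefore:
\begin{equation}\label{eq:trefoil}
\text{if some column has three points, then each column with center $0$ has $\geq3$ points in $Z$.}
\end{equation}

If all columns have center $0$, then two of them lie in $Z$, so these have three points each. By \eqref{eq:trefoil} we get $|Z|\geq9$, which is false. So there is a component $\theta$ with $a(\theta)>0$. Put $X=X(\theta)$ and
$X'=X(\bar\theta)$. The column $X$ misses $W^-$, and its center is the grading of a point of $B(\gamma_0,\theta)\subset Z$. So all its points at or below the center lie in $Z$, and
\[
|X'\cap Z|=|X\cap Z|\geq\tfrac12(|X|+1)\geq2.
\]
If $w_1\in X_0$, then $X$ and $X'$ lie in $Z$ and have three points each, and \eqref{eq:trefoil} again gives $|Z|\geq9$. Hence $X_0\subset Z$, and $7\geq|X_0|+|X|+1$. This forces $|X_0|=|X|=|X'|=3$. These three columns then cover $Z$,
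so there are no others.

Thus every component of $\Gamma_1$ is at distance one from every component of $\Gamma_2$. Each multicurve has two distinct slopes, so we obtain a four-cycle that contradicts (F1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
By (T4) and Lemma~\ref{lem:parallel}, both multicurves have special components, all of one coherent slope. The unique row, the unique column and their intersection $N$ have center $0$. By Lemmas~\ref{lem:blocks}
and~\ref{lem:distance}, $H\smallsetminus N$ is a disjoint union of runs of even length.

The blocks of two special components have at least eight points in total, so one of them meets a wing. Call it $Q=Q^+\cup Q^-$, and let $\alpha\geq\beta$ be the lengths of its two components. By symmetry we may assume that the highest point of
$Q^+$ lies in $W^+$. Let $q^\pm$ be the highest Alexander grading of $Q^\pm$, so that $q^+=q^-+2\alpha$ and $q^+\geq2$.

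We first show that $q^-\leq1$, using the parity count from the proof of \cite[Proposition~6.1]{LMZ}. Suppose that $q^-\geq2$. Let $x$ be the highest point of $Q^-$ and $y$ the lowest point of $Q^+$. By (B2), $N$ has no point above $x$. So the points strictly
between $x$ and $y$ form runs of even length. By Proposition~\ref{prop:structure}(2), $M(y)-M(x)$ is odd. But $A(y)-A(x)=2(\alpha-\beta)+1$ and $\delta(y)-\delta(x)=\pm1$, so $M(y)-M(x)$ is even. Hence $q^-\leq1$.

Let $Y$ be the row or the column, whichever contains the block of the special component of length $\alpha$, and let $g$ be the highest Alexander grading of $Y$. By (T2), $Y\smallsetminus N$ contains two disjoint runs of $2\alpha$ points. Since $Y$ is anchored
and disjoint from $Q$, we have $q^+>g$. If $g\geq2$, then $Q^+$ has no point in grading $g$, so it lies entirely above $g$. Thus
\begin{equation}\label{eq:above}
g\geq2\quad\Longrightarrow\quad q^+\geq g+2.
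\end{equation}

Suppose that $Y\smallsetminus N$ has no point with $A=0$. Then $g\geq2\alpha$. Now \eqref{eq:above} gives $q^-\geq2$, a contradiction.

Otherwise $Y$ has three points with $A=0$, so $Q$ has none. Then $q^-\leq-1$, which gives $2\leq q^+\leq2\alpha-1$ and $\alpha\geq2$. Proposition~\ref{prop:structure}(1) shows that $4\alpha+1\leq|Y|\leq2g+5$. So $g\geq2\alpha-2\geq2$,
and \eqref{eq:above} gives $q^+\geq2\alpha$, a contradiction.
\end{proof}

\subsection{The bound for knot Floer homology}

We now drop the assumption of the previous subsection.

\begin{proof}[Proof of part \textup{(b)} of the Main Theorem]
Since $|H|$ is odd, we suppose that $|H|\leq15$. We count points with Lemma~\ref{lem:blocks}. By (T2), special components come in pairs of the same slope and length on opposite sides.

\smallskip
\noindent\textbf{Case 1: both multicurves have special components.}
Two pairs of different slopes would contribute at least $16$ points, so all special components have one slope $s$. A pair from $\Gamma_1$ and a pair from $\Gamma_2$ contribute at least $8$ points. Hence each multicurve has exactly one pair.
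A rational component of slope other than $s$ contributes at least $4$ further points, so there is at most one such component in total. In one of the two multicurves, therefore, all rational components have slope $s$. This contradicts
Proposition~\ref{prop:small}(2).

\smallskip
\noindent\textbf{Case 2: $\Gamma_1$ has a special component, of slope $s$, and $\Gamma_2$ has none.}
The blocks of two rational components contribute at least $3$ points. A pair of special components of slope $s$ contributes at least $4\sum_\theta\Delta(s,\theta)$ points, where $\theta$ ranges over the components of $\Gamma_2$. So
$\sum_\theta\Delta(s,\theta)\leq3$.

If $s$ is in the class of $T_2$, then these distances are even and not all zero. So one of them is two and the others vanish, contrary to Proposition~\ref{prop:small}(1).

Otherwise the distances are odd, and all our estimates are equalities. So $\Gamma_1$ consists of one pair of special components and one rational component, of slope $s'$ say. Moreover, $\Gamma_2$ has three components, whose slopes are common neighbors
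of $s$ and $s'$. By Proposition~\ref{prop:small}(2), $s\neq s'$. By (T4) and (F2), the components of $\Gamma_2$ have exactly two slopes, and these are at distance two. This contradicts Proposition~\ref{prop:small}(1).

\smallskip
\noindent\textbf{Case 3: there are no special components.}
Now $|H|$ is the sum of the entries of the matrix of distances, and all entries are odd. The numbers of rows and columns are odd and at least three. If either is larger than three, then all entries equal one, contrary to (F1) and (T4).
So the matrix has size $3\times3$.

Suppose that some column consists of ones. Choose coordinates in which its slope is $0$, and in which the slopes of $\Gamma_1$ are $1/2k_i$ for integers $k_1\leq k_2\leq k_3$. By (T4) and Proposition~\ref{prop:small}(1), $k_3-k_1\geq2$. Let $p/q\neq0$ be another slope of
$\Gamma_2$, so that $p$ is even. The entries of its column add up to
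\[
\sum_{i=1}^3|q-2k_ip|\geq2(k_3-k_1)|p|+1\geq9.
\]
Hence $|p|=2$ and the remaining column consists of ones. By (F1) that column has slope $0$. Then $\Gamma_2$ contradicts Proposition~\ref{prop:small}(1). The same argument applies to rows.

So every row and every column has an entry that is at least three. As $|H|\leq15$, each row and column contains one entry $3$ and two entries $1$. The six slopes are then distinct, and the entries $1$ form a hexagon in the Farey graph.
This contradicts (F1).
\end{proof}

\section{Sharpness}\label{sec:sharp}

Let $K$ be the closure of $\sigma_1\sigma_2^3\sigma_1\,\sigma_3\sigma_2^3\sigma_3\,\sigma_2^5$. This is a positive braid knot with $15$ crossings on four strands, so its genus and its $\tau$-invariant are both $6$ \cite{Liv}.

\begin{proposition}
The knot $K$ has an essential Conway sphere, $\dim\HFK(K)=17$, and $\dim\HFhat(S^3_{p/q}(K))=p+4q$ for all $p/q\geq11$.
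\end{proposition}

\begin{proof}
\textbf{The blocks.}
Let $T$ be the two-string tangle obtained from the three-braid $\sigma_1\sigma_2^3\sigma_1$ by closing its first strand, and write $\sigma$ for the positive half twist of two strings. The closure of $T\sigma^n$ is the pretzel knot $P(-2,3,n)$ for odd $n$. Up to mirroring and twisting,
$T$ is the $(2,-3)$-pretzel tangle. So $\HFT(T)$ consists of one rational component and two special components of length one and equal slope \cite[Example~2.26]{Zib20}.

Choose coordinates in which the closure of $T\sigma^n$ is computed by pairing with $\rat(n)$. The curve around the two strings then has slope $\infty$, which is coherent. Let $r$ and $s$ be the rational and the special slope of $\HFT(T)$. For $n=1,3,5$ the closures
are the torus knots $T_{2,5}$, $T_{3,4}$ and $T_{3,5}$. So $\Delta(r,n)+4\Delta(s,n)$ takes the values $5,5,7$. The first two values force $r,s\in\{2,\infty\}$, and the third gives $r=2$ and $s=\infty$. Thus the rational component is that of the braid $\sigma^{-2}$.

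The knot $K$ is the closure of $TT'\sigma^5$, where $T'$ is a rotated copy of $T$. Both tangles have special components, so the Conway sphere around $T$ is essential by (T4). The row and the column are both copies of $\HFK(T_{3,4})$, centered at $0$.
They meet in one point, which comes from the closure of $\sigma^{-2}\sigma^{-2}\sigma^5$. By (B4) there are two further non-empty blocks, each with four points in consecutive Alexander gradings. Hence $\dim\HFK(K)=1+4+4+8=17$.

\smallskip
\noindent\textbf{The bigrading.}
The vertically unmatched point has $(A,M)=(6,0)$, so it lies in one of these last two blocks. The points of $T_{3,4}$ with $A\geq0$ are $(3,0)$, $(2,-1)$ and $(0,-2)$. So the points of $K$ with $A\geq0$ are
\[
\begin{array}{c|ccccccc}
 & x_0 & x_1 & h & h' & y_1,y_2 & y_1',y_2' & z\\ \hline
A & 6 & 5 & 4 & 3 & 3 & 2 & 0\\
M & 0 & -1 & \eta & \eta-1 & \mu & \mu-1 & \mu-2
\end{array}
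\]
where $\eta\in\{-1,-3\}$. The other points are their reflections. The integer $\mu$ is even because $\Delta_K(1)=1$.

We claim that $(\mu,\eta)=(-2,-1)$. The point $x_1$ must be a vertical source, and so must $h$ if $\eta=-1$. Their targets have Maslov grading $-2$, which forces $\mu\geq-2$. Suppose that $(\mu,\eta)\neq(-2,-1)$. Then the spans $Y$ of the $y_i$ and
$Y'$ of the $y_i'$ are the full summands in their bigradings, and $\Phi(Y)=0$ for grading reasons. By \eqref{eq:PhiPsi}, $\Phi$ vanishes on $\Psi(Y)$. At most one $y_i$ is a vertical target, and none is if $\mu\geq0$. Any other $y_i$ is a source with
target in $Y'$. So $\Phi|_{Y'}$ has rank at most one, and it is zero if $\mu\geq0$. A point $y_i'$ that is not horizontally matched with $Y$ must be the target of a lower point with $v=\mu-4$. The reflection of $x_0$ is horizontally unmatched, so the
only candidate is the reflection of $h'$, and only if $\mu\geq0$. In each case there are too few candidates. This proves the claim.

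The Maslov gradings now determine the vertical matching. In the coordinates $(A,M)$ its pairs are
\begin{gather*}
(5,-1)\to(3,-2),\qquad(4,-1)\to(3,-2),\qquad(3,-2)\to(2,-3),\qquad(2,-3)\to(0,-4),\\
(-2,-7)\to(-3,-8)\text{ twice},\qquad(-3,-8)\to(-4,-9),\qquad(-5,-11)\to(-6,-12).
\end{gather*}
Together with their reflections, they have two properties. First, in each matching exactly two pairs have a source of even Maslov grading; these pairs have length one, and their sources lie at $A=3$ and $A=-3$. Second, in each Alexander grading,
the points of odd Maslov grading are all vertical sources or all horizontal sources.

\smallskip
\noindent\textbf{The surgeries.}
Let $C=\CFK^\infty(K)$. For an integer $N\geq11$, the large surgery formula \cite{OS04} expresses $\HFhat(S^3_N(K))$ as the sum of the homologies of $N$ complexes $\hat A_k=C\{\max(i,j-k)=0\}$, which include all those with $|k|\leq5$.
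Each has Euler characteristic one. The subcomplex $D_k=C\{i=0,\,j<k\}\oplus C\{i<0,\,j=k\}$ of $\hat A_k$ has quotient $\HFK(K,k)$. This gives an exact sequence
\[
\HFK_{\mathrm{even}}(K,k)\to H_{\mathrm{odd}}(D_k)\to H_{\mathrm{odd}}(\hat A_k)\to\HFK_{\mathrm{odd}}(K,k)\to H_{\mathrm{even}}(D_k).
\]
By the second property above, the last map is injective. By the first, $H_{\mathrm{odd}}(D_k)$ vanishes unless $k=\pm3$, and for $k=\pm3$ it has dimension two and the first map is non-zero. So $H_*(\hat A_k)$ has dimension at most three for $k=\pm3$, and
dimension one otherwise. Therefore $\dim\HFhat(S^3_N(K))\leq N+4$, and equality holds by part (a) of the Main Theorem. As this is true for every integer $N\geq11$, the constants in \eqref{eq:surgery} satisfy $n-m=4$ and $m\leq11$. The formula
for all $p/q\geq11$ follows.
\end{proof}

\end{document}
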